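\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{nota}[theorem]{Notation}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{The asymptotic partition dimension of projective planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the incidence graph of every projective plane of order $q$ has partition dimension $2\log_2 q+O(\sqrt{\log q})$, closing the gap of a factor $2$ left by Bl\'azsik and Nagy. For $\PG(2,2^h)$ with $h$ large, we show that the partition dimension is $2h+2$ or $2h+3$.
\end{abstract}

\section{Introduction}

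A vertex of a connected graph can be located by its distances from a few reference objects. Using single vertices as references leads to the metric dimension. Using the classes of a vertex partition leads to the partition dimension, introduced by Chartrand, Salehi and Zhang \cite{Ch}. We refer to \cite{KY} for a survey of both. This paper concerns the second parameter for finite projective planes.

Let $G$ be a connected graph. For a vertex $v$ and a nonempty vertex set $Z$, put $d(v,Z)=\min_{z\in Z}d(v,z)$. Given a partition $\mathbf S=\{S_1,\dots,S_k\}$ of $V(G)$, the \textit{representation} of $v$ is
$$r(v|\mathbf S)=(d(v,S_1),\dots,d(v,S_k)).$$
We call $\mathbf S$ \textit{resolving} if no two vertices have the same representation. The \textit{partition dimension} $\pd(G)$ is the least number of classes in a resolving partition.

Throughout, $\Pi_q$ is any projective plane of order $q$, and $\PG(2,q)$ is the plane over the field $\F_q$. We write $n=q^2+q+1$. The incidence graph $G(\Pi_q)$ has vertices of two \textit{types}, namely $n$ points and $n$ lines. All asymptotic estimates are for $q\to\infty$ and are uniform over the planes of order $q$.

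H\'eger and Tak\'ats \cite{He} showed that the metric dimension of $G(\Pi_q)$ is $4q-4$ for $q\ge 23$; see \cite{Bailey,BHKT} for other designs and geometries. Bl\'azsik and Nagy found that the partition dimension is only logarithmic.

\begin{theorem}[\cite{BN}]\label{old}
$(2+o(1))\log_2 q\le \pd(G(\Pi_q))\le (4+o(1))\log_2 q$.
\end{theorem}

These are also the bounds recorded in \cite{KY}, and we know of no later improvement. In \cite[Section 4]{BN} the authors express the belief that their construction for the upper bound is in some sense optimal. They ask whether $\PG(2,q)$ admits better bounds, and they pose the following problem.

\begin{problem}[\cite{BN}]\label{prob}
Show that $\pd(G(\Pi_q))/\log_2 q$ converges to a constant.
\end{problem}

We solve Problem \ref{prob}: the constant is $2$. We prove three theorems.

\begin{theorem}\label{lower}
If $q$ is large enough, then $\pd(G(\Pi_q))\ge 2\log_2 q+7/5$.
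\end{theorem}

\begin{theorem}\label{upper}
If $q$ is large enough, then
$$\pd(G(\Pi_q))\le 2\log_2 q+2\sqrt{2\log_2 q}+4.$$
\end{theorem}

\begin{theorem}\label{even}
If $h\ge 8$, then $\pd(G(\PG(2,2^h)))\le 2h+3$. Consequently, for all large $h$,
$$\pd(G(\PG(2,2^h)))\in\{2h+2,\ 2h+3\}.$$
\end{theorem}

For comparison, the counting in \cite[Section 2]{BN} gives the lower bound $2\log_2 q-\log_2\log_2 q-O(1)$. It is remarked there that this remainder term can be improved, but no stronger bound is stated.

Both of our constructions take two ideas from \cite{BN}. One is to use small classes that contain both points and lines and are adjacent to about half of the vertices. The other is to tell points from lines by one class consisting of points only. The saving comes from the vertices outside these classes, which in \cite{BN} all go into a single class. We distribute them among $t$ classes, and do so only after the small classes have been fixed. The small classes then need not separate every pair. It suffices that they leave groups of at most $t$ vertices unseparated.

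Section 2 contains the proof of Theorem \ref{lower}. Theorem \ref{upper} is proved in Section 3 by a random construction, and Theorem \ref{even} in Section 4 by an algebraic one. Section 5 lists some open problems.

\section{Lower bound}

Let $Z$ be a nonempty vertex set of $G(\Pi_q)$ and let $v\notin Z$. Two vertices of the same type have a common neighbour, so
\begin{equation}\label{dist}
d(v,Z)=\begin{cases}
1&\text{if $v$ has a neighbour in $Z$,}\\
2&\text{if it has none, and $Z$ contains a vertex of the type of $v$,}\\
3&\text{otherwise.}
\end{cases}
\end{equation}

A class with many lines is adjacent to almost every point, and therefore says little about the points outside it. This is observed in \cite[Section 4]{BN}, where an estimate of the following kind is attributed to Blokhuis. We include the standard proof.

\begin{lemma}\label{cover}
Given $s\ge1$ lines of $\Pi_q$, at most $qn/s$ points lie on none of them. The dual statement also holds.
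\end{lemma}

\begin{proof}
Let $r_P$ be the number of given lines through the point $P$. Then $\sum_P r_P=s(q+1)$ and $\sum_P r_P^2=s(q+1)+s(s-1)=s(q+s)$. By the Cauchy--Schwarz inequality, at least $s(q+1)^2/(q+s)$ points have $r_P>0$. The number of other points is at most
\[
n-\frac{s(q+1)^2}{q+s}=\frac{q(n-s)}{q+s}\le\frac{qn}{s}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Take a resolving partition with $k$ classes. We may assume that $k\le 3\log_2 q$. Call a class \textit{point-heavy} if it contains at least $q^{3/2}$ points, and \textit{line-heavy} if it contains at least $q^{3/2}$ lines. Call a point \textit{typical} if its own class is point-heavy and it has a neighbour in every line-heavy class. Define typical lines dually.

By Lemma \ref{cover}, at most $kq^{3/2}+kn/\sqrt q=o(n)$ vertices of each type are not typical. Let $N$ be the smaller of the number of typical points and the number of typical lines. Then $N=(1-o(1))q^2$. We show that
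\begin{equation}\label{38}
N\le \tfrac38\cdot 2^k.
\end{equation}

Suppose that $a$ classes are point-heavy only, $b$ classes are line-heavy only, and $c$ classes are both. By duality we may assume that $a\ge b$. Consider the typical lines in a fixed class. Their distance from that class is $0$, and their distance from every other point-heavy class is $1$. By \eqref{dist}, each remaining coordinate takes at most two values on them. Hence a class that is line-heavy only contains at most $2^{k-a-c-1}$ typical lines, and a class that is heavy in both senses contains at most $2^{k-a-c}$. Thus
$$N\le (b+2c)\,2^{k-a-c-1}.$$
We distinguish three cases.

\begin{enumerate}
\item Suppose that $a\ge1$, and put $s=a+c$. Then $b+2c\le a+2c\le 2s-1$. Since $(2s-1)/2^s\le 3/4$ for every positive integer $s$, we obtain \eqref{38}.

\item Suppose that $a=b=0$ and every class contains vertices of both types. Then the distance $3$ never occurs, so each of the $c$ heavy classes contains at most $2^{k-c}$ typical points and lines altogether. Hence $2N\le c\,2^{k-c}\le 2^{k-1}$.

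\item Suppose that $a=b=0$ and some class contains vertices of one type only. By duality we may assume that it consists of lines. It is not one of the $c$ heavy classes, so every typical line has distance $2$ from it. One more coordinate is therefore fixed, and $N\le c\,2^{k-c-1}\le 2^{k-2}$.
\end{enumerate}

So \eqref{38} holds in every case, and $k\ge 2\log_2 q+\log_2(8/3)-o(1)$. As $\log_2(8/3)>7/5$, the theorem follows.
\end{proof}

\section{Upper bound for arbitrary planes}

We begin with a lemma that completes a suitable family of sets to a resolving partition. It will be used again in Section 4. We then describe a random family and check that the lemma applies to it.

\begin{nota}
Let $H_1,\dots,H_m$ be pairwise disjoint vertex sets of $G(\Pi_q)$. The \textit{code} of a vertex $v$ is $\kappa(v)=(\kappa_1(v),\dots,\kappa_m(v))$, where $\kappa_i(v)=1$ if $v$ has a neighbour in $H_i$, and $\kappa_i(v)=0$ otherwise.
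\end{nota}

\begin{lemma}\label{complete}
Let $A$ be a nonempty set of points disjoint from $H_1,\dots,H_m$, and let $R$ be the set of vertices outside $A\cup H_1\cup\dots\cup H_m$. Suppose that the following hold.
\begin{enumerate}
\item[(i)] For every $i$, the codes of any two vertices of the same type in $H_i$ differ in some coordinate other than the $i$th.
\item[(ii)] The points of $A$ have pairwise distinct codes.
\item[(iii)] At most $t$ points of $R$ share a code, and at most $t$ lines of $R$ share both a code and a distance from $A$.
\end{enumerate}
Then $\pd(G(\Pi_q))\le m+t+1$.
\end{lemma}

\begin{proof}
By (iii) we can split $R$ into sets $B_1,\dots,B_t$ so that no $B_j$ contains two points with the same code, or two lines with the same code and the same distance from $A$. The nonempty sets among $H_1,\dots,H_m,A,B_1,\dots,B_t$ form a partition of the vertex set.

Suppose that distinct vertices $v$ and $w$ have the same representation. They lie in the same class. They also have the same type, because the distance from $A$ is even for points and odd for lines. If $H_j$ is not their class, then $\kappa_j(v)=\kappa_j(w)$: either $H_j$ is empty, or this coordinate records whether the distance from $H_j$ is $1$. If their class is some $H_i$, this contradicts (i). Otherwise $\kappa(v)=\kappa(w)$, which contradicts (ii) or the choice of the sets $B_j$.
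\end{proof}

\noindent\textbf{Construction}\\
Let $q$ be large, and set
$$t=\left\lceil\sqrt{2\log_2 q}\,\right\rceil,\qquad m=\lceil 2\log_2 q\rceil+t,\qquad p=1-2^{-m/q}\le \frac mq .$$

First we give each vertex a \textit{label} from $\{1,\dots,m\}$ so that
\begin{equation}\label{labels}
\text{every vertex has between $\tfrac qm-q^{2/3}$ and $\tfrac qm+q^{2/3}$ neighbours of each label.}
\end{equation}
To see that this is possible, choose the labels independently and uniformly. Hoeffding's inequality \cite{Ho} states that a binomial variable with $M$ trials deviates from its mean by at least $x$ with probability at most $2e^{-2x^2/M}$. So \eqref{labels} fails with probability at most
$$2nm\cdot2\exp\left(-2(q^{2/3}-1)^2/(q+1)\right)=o(1).$$

Fix a labelling that satisfies \eqref{labels}. Now declare each vertex \textit{active} with probability $p$, independently, and let $H_i$ be the set of active vertices of label $i$. These sets are pairwise disjoint.

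\begin{lemma}\label{agree}
Let $T$ be a set of $s$ vertices of the same type, where $2\le s\le t+1$, and let $I\subseteq\{1,\dots,m\}$. The probability that the codes of all members of $T$ agree in every coordinate from $I$ is at most $2\cdot 2^{-(s-1)|I|}$.
\end{lemma}

\begin{proof}
Call a vertex \textit{shared} if it has at least two neighbours in $T$. Two members of $T$ have exactly one common neighbour. So there are fewer than $s^2$ shared vertices, and each member of $T$ is adjacent to fewer than $s$ of them.

Fix $i$. For $v\in T$, let $\xi_v=1$ if $v$ has a neighbour in $H_i$ that is not shared, and let $\xi_v=0$ otherwise. The variables $\xi_v$ depend on disjoint sets of vertices, so they are independent. By \eqref{labels}, the number $d_v$ of neighbours of $v$ that have label $i$ and are not shared is $q/m+O(q^{2/3})$. Hence
$$\mathbb P(\xi_v=0)=(1-p)^{d_v}=2^{-md_v/q}=\tfrac12+O(mq^{-1/3}).$$
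If no shared vertex is active, then $\kappa_i(v)=\xi_v$ for all $v\in T$. Therefore
$$\mathbb P(\kappa_i\text{ is constant on }T)\le 2\left(\tfrac12+O(mq^{-1/3})\right)^s+s^2p\le 2^{1-s}(1+q^{-1/4}).$$
The last step uses that $m$ and $2^s$ are both $q^{o(1)}$.

The function $\kappa_i$ depends only on which vertices of label $i$ are active. So these events are independent for different $i$, and the probability in the statement is at most $2^{-(s-1)|I|}(1+q^{-1/4})^m$. For large $q$ the second factor is at most $2$.
\end{proof}

\begin{lemma}\label{whp}
With probability $1-o(1)$, no $t+1$ vertices of the same type share a code, and condition (i) of Lemma \ref{complete} holds.
\end{lemma}

\begin{proof}
We have $2^m\ge q^22^t$ and $2^{t^2}\ge q^2$, so $2^{tm}\ge q^{2t+2}$. By Lemma \ref{agree}, the expected number of sets of $t+1$ vertices of the same type with a common code is at most
$$2\binom{n}{t+1}\cdot 2\cdot 2^{-tm}\le\frac{4}{(t+1)!}\left(\frac n{q^2}\right)^{t+1}=o(1).$$

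For (i), consider two vertices of the same type that have the same label $i$. There are fewer than $n^2$ such pairs in total. Both vertices are active with probability $p^2$. This event is independent of their codes, which depend only on vertices of the other type. Apply Lemma \ref{agree} with $s=2$ and $I=\{1,\dots,m\}\setminus\{i\}$. The expected number of pairs violating (i) is at most
$$n^2p^2\cdot 2\cdot 2^{-(m-1)}\le 4\left(\frac n{q^2}\right)^2\frac{m^2}{2^t}=o(1),$$
since $m=O(t^2)$ and $t\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{upper}]
Fix a point $P$. It is inactive with probability $1-p=1-o(1)$. Hence there is an outcome in which $P$ is inactive and both conclusions of Lemma \ref{whp} hold. Lemma \ref{complete} then applies with $A=\{P\}$, and gives
\[
\pd(G(\Pi_q))\le m+t+1\le 2\log_2 q+2\sqrt{2\log_2 q}+4.\qedhere
\]
\end{proof}

\section{Upper bound for Galois planes of even order}

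Let $q=2^h$ with $h\ge 8$. We verify the conditions of Lemma \ref{complete} with $m=2h$ and $t=2$. Like the $\zeta$-sets of \cite{BN}, each $H_i$ will consist of $q/2$ concurrent lines and $q/2$ collinear points. We choose them so that recovering a point from its code amounts to solving a quadratic equation.

Let $\Tr\colon\F_q\to\F_2$ be the trace. Every $w\in\F_q$ has a unique square root, and $\Tr(\sqrt w)=\Tr(w)$. Every basis $\lambda_1,\dots,\lambda_h$ of $\F_q$ over $\F_2$ has a dual basis $\mu_1,\dots,\mu_h$, defined by $\Tr(\lambda_i\mu_j)=\delta_{ij}$.

\begin{lemma}\label{basis}
There are an element $\gamma\in\F_q\setminus\{0,1\}$ and dual bases $(\lambda_i)$, $(\mu_i)$ such that $\Tr(\gamma\lambda_i\mu_i)=0$ for all $i$.
\end{lemma}

\begin{proof}
There are $2^{h-1}$ elements of trace $0$, and fewer than $2^{h/2+1}\le 2^{h-1}$ elements lie in proper subfields. So we can choose $\gamma$ of degree $h$ over $\F_2$ with $\Tr(\gamma)=0$. Put $\lambda_i=\gamma^{i-1}$. Then $\Tr(\gamma\lambda_i\mu_i)$ is the coefficient of $\gamma^{i-1}$ in the expansion of $\gamma^i$ in this basis. It is clearly $0$ for $i<h$. For $i=h$ it is the coefficient of $X^{h-1}$ in the minimal polynomial of $\gamma$, which is $\Tr(\gamma)=0$.
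\end{proof}

\begin{nota}
Fix $\gamma$, $(\lambda_i)$ and $(\mu_i)$ as in Lemma \ref{basis}. We write points as $(x:y:z)$, and $[a,b]$ denotes the line $y=ax+bz$. The \textit{special points} are
$$P_0=(0:1:0),\qquad P_i=(1:\gamma\lambda_i:0),\qquad P_{h+i}=(0:\mu_i:1)\qquad(1\le i\le h).$$
Since $q>2h^2+1$, we can choose a nonzero $u\in\F_q$ different from all products $\gamma^2\lambda_i\lambda_j$ and $\mu_i\mu_j$. Let $\pi$ be the polarity given by the nondegenerate symmetric bilinear form $uxx'+yy'+uzz'$. It is an involutory automorphism of the incidence graph that exchanges points and lines. The \textit{special lines} are the lines $\ell_i=\pi(P_i)$, that is,
$$\ell_0=[0,0],\qquad \ell_i=[u/(\gamma\lambda_i),0],\qquad \ell_{h+i}=[0,u/\mu_i]\qquad(1\le i\le h).$$
All other points and lines are \textit{ordinary}.
\end{nota}

The line $[a,b]$ never contains $P_0$. For $1\le j\le h$, it contains $P_j$ exactly when $a=\gamma\lambda_j$, and $P_{h+j}$ exactly when $b=\mu_j$. By the choice of $u$,
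\begin{equation}\label{nonincident}
\text{no special point lies on a special line.}
\end{equation}

\noindent\textbf{Construction}\\
For $1\le i\le h$, let
$$L_i=\{[\gamma\lambda_i,b]:\Tr(\lambda_ib)=1\},\qquad L_{h+i}=\{[a,\mu_i]:\Tr(\mu_ia)=1\}.$$
For $1\le i\le 2h$, put $H_i=L_i\cup\pi(L_i)$. The lines of $H_i$ pass through $P_i$, so the points of $H_i$ lie on $\ell_i$.

The sets $L_1,\dots,L_h$ are pairwise disjoint, and so are $L_{h+1},\dots,L_{2h}$. A common line of $L_i$ and $L_{h+j}$ would be $[\gamma\lambda_i,\mu_j]$, with $\Tr(\lambda_i\mu_j)=1$ and $\Tr(\gamma\lambda_i\mu_j)=1$. The first equation forces $i=j$, and then the second contradicts Lemma \ref{basis}. Hence $H_1,\dots,H_{2h}$ are pairwise disjoint. Moreover $\pi$ maps each $H_i$ onto itself, so
\begin{equation}\label{sym}
\kappa(\pi(v))=\kappa(v)\quad\text{for every vertex }v.
\end{equation}

We identify the code of $v$ with the unique pair $(\alpha,\beta)\in\F_q^2$ such that
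$$\kappa_i(v)=\Tr(\lambda_i\alpha),\qquad \kappa_{h+i}(v)=\Tr(\mu_i\beta)\qquad(1\le i\le h).$$
The point $(x:y:1)$ lies on $[\gamma\lambda_i,b]$ exactly when $b=y+\gamma\lambda_ix$. For this $b$,
$$\Tr(\lambda_ib)=\Tr(\lambda_iy)+\Tr(\gamma\lambda_i^2x)=\Tr\left(\lambda_i(y+\sqrt{\gamma x})\right).$$
Likewise $(1:y:z)$ lies on $[a,\mu_i]$ exactly when $a=y+\mu_iz$, and then $\Tr(\mu_ia)=\Tr\left(\mu_i(y+\sqrt z)\right)$. Thus
\begin{equation}\label{ab}
\alpha=y+\sqrt{\gamma x}\ \text{ at the point }(x:y:1),\qquad \beta=y+\sqrt z\ \text{ at the point }(1:y:z).
\end{equation}
A point of the line $z=0$ lies on a member of $L_i$, where $i\le h$, if and only if it equals $P_i$. A point of the line $x=0$ lies on a member of $L_{h+i}$ if and only if it equals $P_{h+i}$. Together with \eqref{ab}, this gives the codes of all points on these two lines:
\[
\begin{array}{c|c|c|c|c|c}
\text{point}&P_0&P_i&P_{h+i}&(1:y:0)\text{, ordinary}&(0:y:1)\text{, ordinary}\\ \hline
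(\alpha,\beta)&(0,0)&(\mu_i,\gamma\lambda_i)&(\mu_i,\lambda_i)&(0,y)&(y,0)
\end{array}
\]

\begin{lemma}\label{two}
Each code belongs to at most one special point and at most two ordinary points. The same holds for lines.
\end{lemma}

\begin{proof}
By \eqref{sym} it is enough to consider points. The table shows that the special points have distinct codes, since $\gamma\ne1$.

Fix a code $(\alpha,\beta)$. A point with $xz\neq0$ can be written as $(s^2:y:1)$ with $s\ne0$. If it has this code, then \eqref{ab} gives $y=\alpha+\sqrt\gamma\,s$ and $y=\beta s^2+s$. So the point is determined by $s$, and
\begin{equation}\label{quad}
\beta s^2+(1+\sqrt\gamma)s+\alpha=0,\qquad\text{where }1+\sqrt\gamma\ne0.
\end{equation}
We add the ordinary points with $xz=0$, which are listed in the table.
\begin{itemize}
\item If $\alpha\beta\ne0$, then \eqref{quad} has at most two roots, and no ordinary point with $xz=0$ has this code.
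\item If exactly one of $\alpha,\beta$ is zero, then \eqref{quad} has one nonzero root, and at most one ordinary point with $xz=0$ has this code.
\item If $\alpha=\beta=0$, then \eqref{quad} has no nonzero root, and the only ordinary points with this code are $(1:0:0)$ and $(0:0:1)$.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{inside}
The sets $H_1,\dots,H_{2h}$ satisfy condition (i) of Lemma \ref{complete}.
\end{lemma}

\begin{proof}
By \eqref{sym} it is again enough to consider points. The polarity $\pi$ maps the lines $z=0$ and $x=0$ to the points $(0:0:1)$ and $(1:0:0)$. Neither line belongs to any $L_i$, so neither point belongs to any $H_i$.

Let $1\le i\le h$. The points of $H_i$ lie on the line $\ell_i=[a,0]$, where $a=u/(\gamma\lambda_i)$, and differ from $(0:0:1)$. So they have the form $(1:a:z)$. By \eqref{ab} their values $\beta=a+\sqrt z$ are distinct. Hence any two of their codes differ in one of the last $h$ coordinates.

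Similarly, the points of $H_{h+i}$ have the form $(x:b:1)$ with $b=u/\mu_i$. Their values $\alpha=b+\sqrt{\gamma x}$ are distinct, so any two of their codes differ in one of the first $h$ coordinates.
\end{proof}

\begin{proof}[Proof of Theorem \ref{even}]
It remains to choose $A$. Call an ordinary line \textit{critical} if it has the same code as a special line. By Lemma \ref{two} there are at most $2(2h+1)$ critical lines.

Start with the set of the $2h+1$ special points. For each critical line in turn, add a point of that line which lies on no special line and whose code differs from the codes of all points chosen before. The first requirement excludes at most $2h+1$ points of the line. At most $3(2h+1)$ points have been chosen before, and each code belongs to at most three points, so the second requirement excludes at most $9(2h+1)$ points. Since $10(2h+1)<q+1$ for $h\ge8$, a suitable point always exists. Let $A$ be the resulting set.

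By \eqref{nonincident} and the construction, no point of $A$ lies on a special line. In particular, $A$ is disjoint from every $H_i$. We check the conditions of Lemma \ref{complete} with $t=2$. Condition (i) is Lemma \ref{inside}, and (ii) follows from Lemma \ref{two} and the construction of $A$.

For (iii), all points outside $A$ are ordinary, so at most two of them share a code. If three lines share a code, then by Lemma \ref{two} one of them is special and the other two are critical. The special line has distance $3$ from $A$, while the critical lines have distance $1$. So at most two lines share both a code and a distance from $A$.

Lemma \ref{complete} now gives $\pd(G(\PG(2,2^h)))\le 2h+3$. For large $h$, Theorem \ref{lower} shows that this integer is at least $2h+7/5$, and hence at least $2h+2$.
\end{proof}

\section{Further problems and remarks}

Theorem \ref{even} shows that Theorem \ref{lower} is sharp up to an additive constant for infinitely many planes. For a general plane a gap of order $\sqrt{\log q}$ remains. It comes from the first estimate in Lemma \ref{whp}. With $2\log_2 q+r$ random classes, that estimate leaves unseparated groups of size about $(2\log_2 q)/r$. The sum of $r$ and this group size is smallest when the two are equal.

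\begin{problem}
Is $\pd(G(\Pi_q))=2\log_2 q+O(1)$ for every plane? Does this hold at least for $\PG(2,q)$ with $q$ odd?
\end{problem}

The construction of Section 4 does not carry over to odd $q$. It uses the additive map $\Tr$ onto $\F_2$, whose fibres halve each pencil.

\begin{problem}
Which of the values $2h+2$ and $2h+3$ does $\pd(G(\PG(2,2^h)))$ take for large $h$?
\end{problem}

\begin{thebibliography}{9}

\bibitem{Bailey} R. F. Bailey, On the metric dimension of incidence graphs, arXiv:1707.02899.

\bibitem{BHKT} D. Bartoli, T. H\'eger, Gy. Kiss, M. Tak\'ats, On the metric dimension of affine planes, biaffine planes and generalized quadrangles, \textit{Australas. J. Combin.} 72 (2018), 226--248.

\bibitem{BN} Z. Bl\'azsik, Z. L. Nagy, Partition dimension of projective planes, \textit{European J. Combin.} 65 (2017), 37--44. Section numbers refer to arXiv:1611.09637.

\bibitem{Ch} G. Chartrand, E. Salehi, P. Zhang, The partition dimension of a graph, \textit{Aequationes Math.} 59 (2000), 45--54.

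\bibitem{He} T. H\'eger, M. Tak\'ats, Resolving sets and semi-resolving sets in finite projective planes, \textit{Electron. J. Combin.} 19(4) (2012), P30.

\bibitem{Ho} W. Hoeffding, Probability inequalities for sums of bounded random variables, \textit{J. Amer. Statist. Assoc.} 58 (1963), 13--30.

\bibitem{KY} D. Kuziak, I. G. Yero, Metric dimension related parameters in graphs: A survey on combinatorial, computational and applied results, arXiv:2107.04877.

\end{thebibliography}

\end{document}
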